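\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Kalg}{\overline{K}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}


\title[Logarithms and common torsion points]{Logarithms and common torsion points \\ of formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Berger's theorem that two formal groups over the integers of a $p$-adic field are equal as soon as they share infinitely many torsion points. It rests on Weierstrass preparation and the pigeonhole principle. We show that a power series whose derivative is bounded, and which vanishes at infinitely many torsion points of a formal group, is a constant multiple of the logarithm of that group.
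\end{abstract}

\subjclass{11S31 (13J05; 14L05)}

\keywords{Formal groups; torsion points; logarithm; Weierstrass preparation; unlikely intersections}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Let $K$ be a field of characteristic $0$ that is complete for a discrete valuation and has residue characteristic $p>0$. For instance, $K$ can be finite over $\Qp$, or over $W(k)[1/p]$ with $k$ perfect. We write $\OO_K$ for its valuation ring, $\Cp$ for the completion of an algebraic closure $\Kalg$, and $\MM_{\Cp}$ for the open unit disk of $\Cp$. By a formal group we mean a one-dimensional commutative formal group law $F(X,Y) = X \oplus Y$ with coefficients in $\OO_K$. It makes $\MM_{\Cp}$ into a group, whose torsion subgroup is denoted by $\Tors(F)$. The purpose of this note is to give a short and elementary proof of the main theorem of Berger's \cite{Ber}.

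\begin{enonce*}{Theorem A}
Two formal groups over $\OO_K$ that share infinitely many torsion points are equal.
\end{enonce*}

Berger's proof depends on the existence of homotheties of infinite order in the image of Galois on the Tate module, which he takes from the open image theorem of Serre and Sen \cite{S67,S73}, a result of $p$-adic Hodge theory. He combines this with Lubin's theory of commuting power series \cite{L94}. A second proof, which avoids $p$-adic Hodge theory, is due to Serban (corollary 1.3 of \cite{Serb}). It goes through a Manin--Mumford theorem for closed formal subschemes of $p$-divisible formal groups, applied to the product of the two given groups. That theorem is proved by Boxall's method \cite{Box}: one shows that an infinite stabilizer is a formal subgroup scheme, and otherwise lowers the dimension using suitable Galois elements. Serban then concludes with a lemma of \cite{Ber} on commuting power series.

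Our proof involves only one formal group and only one variable. Say that a power series over $K$, or over a finite extension of $K$, is bounded if its coefficients are. The logarithm $\Log_G$ of a formal group $G$ vanishes on $\Tors(G)$ and its derivative is bounded. Theorem A is therefore a special case of the following statement, which appears to be new.

\begin{enonce*}{Theorem B}
Let $F$ be a formal group over $\OO_K$ and let $\ell(X) \in K\dcroc{X}$ have a bounded derivative. If $\ell$ vanishes at infinitely many points of $\Tors(F)$, then $\ell = \ell'(0) \cdot \Log_F$.
\end{enonce*}

The argument is as follows. We can assume that $\ell'(0)=0$. Counting irreducible factors shows that a torsion point $z$ has many conjugates $z \oplus t$ with $t$ of small order. The series $\ell(X \oplus t) - \ell(X)$ is bounded, even though $\ell$ need not be, and for many $t$ it has infinitely many zeroes. Each such $t$ is a period of $\ell$, and hence a zero of the bounded series $\ell'$. This forces $\ell'=0$.

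The details are in \S\S \ref{fgsec} and \ref{bdsec}, and theorem A is deduced in \S \ref{mainsec}, along with the one variable case of the rigidity theorem of \cite{Ber}. In \S \ref{gensec}, which is not needed for theorem A, we extend the method so as to recover that rigidity theorem in any number of variables.

Some of the ideas come from earlier work. In \S 4.2 of \cite{Ber}, Berger uses the boundedness of $\Log_F'$ and $\Log_G'$ to show that $F=G$ under the much stronger hypothesis that $\Tors(F)$ and $\Tors(G)$ are the same infinite set. Torsion points are studied as zeroes of $p$-adic integrals in Coleman's \cite{Col}. Writing a conjugate as a translate in order to obtain invariance under translation is the principle behind \cite{Box} and \cite{Serb}. Looking for conjugates of a torsion point among its multiples goes back to Lang \cite{Lan65}, and using valuations to see that Galois orbits in $\Tors(F)$ are large goes back at least to Serre \cite{S67}. What we add is the count of proposition \ref{conj}, which replaces the Galois theoretic input of both earlier proofs, and the use of lemma \ref{diff}, which removes the second group from the problem.

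\section{Torsion points and their conjugates}
\label{fgsec}

Let $\val_K$ be the valuation of $K$, normalized by $\val_K(K^\times)=\ZZ$, and let $e=\val_K(p)$. Conjugates and Galois orbits are taken with respect to $\Gal(\Kalg/K)$.

We use the Weierstrass preparation theorem in the following form (see \S IV.9 of \cite{Lan02}). If $L$ is a finite extension of $K$, every nonzero element of $\OO_L\dcroc{X}$ can be written as $c \cdot w \cdot P_1 \cdots P_r$, where $c \in \OO_L$, where $w \in \OO_L\dcroc{X}^\times$, and where the $P_i$ are monic irreducible polynomials whose nonleading coefficients lie in the maximal ideal of $\OO_L$. In particular, \emph{a bounded power series over $L$ with infinitely many zeroes in $\MM_{\Cp}$ is zero}.

Let $F$ be a formal group; chapter IV of \cite{Sil} contains the few facts about formal groups that we use. For $a \in \ZZ$, multiplication by $a$ is given by a series $[a](X) = aX + \cdots \in \OO_K\dcroc{X}$. It is invertible for composition if $p \nmid a$, so that the order of a torsion point is a power of $p$. The kernel $F[p^n]$ of $[p^n]$ is a finite subset of $\Kalg$ by Weierstrass preparation, and $\Gal(\Kalg/K)$ acts on it by group automorphisms.

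\begin{lemm}
\label{orbits}
For every $n \geq 1$, the points of exact order $p^n$ form at most $e$ Galois orbits.
\end{lemm}

\begin{proof}
Write $[p](X) = X \cdot Q(X)$. The points in question are zeroes of $Q([p^{n-1}](X))$, an element of $\OO_K\dcroc{X}$ whose constant term is $p$. Factor it as $c \cdot w \cdot P_1 \cdots P_r$. Since $\val_K(P_i(0)) \geq 1$ for all $i$, we have $r \leq e$, and the roots of each $P_i$ form one orbit.
\end{proof}

\begin{prop}
\label{conj}
If $z \in \Tors(F)$ has order $p^n$ and $n > m \geq 1$, then $z \oplus t$ is a conjugate of $z$ for at least $p^m/e$ elements $t$ of $F[p^m]$.
\end{prop}

\begin{proof}
The group $U = \{ a \in (\ZZ/p^n\ZZ)^\times,\ a \equiv 1 \bmod{p^{n-m}} \}$ has order $p^m$. Its action on the points of order $p^n$ commutes with that of $\Gal(\Kalg/K)$, so it permutes the orbits of lemma \ref{orbits}. The stabilizer in $U$ of the orbit of $z$ therefore has at least $p^m/e$ elements. If $a$ is one of them, then $[a](z) = z \oplus [a-1](z)$ is a conjugate of $z$. The points $[a-1](z)$ are pairwise distinct and belong to $F[p^m]$.
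\end{proof}

\section{Power series with bounded derivative}
\label{bdsec}

If $\ell(X) \in K\dcroc{X}$ has a bounded derivative, then $\ell$ converges on $\MM_{\Cp}$, because $x^k/k \to 0$ for $x \in \MM_{\Cp}$. Since its coefficients are in $K$, the conjugates of an algebraic zero of $\ell$ are also zeroes of $\ell$.

The basic example is $\Log_F$, the element of $X + X^2 \cdot K\dcroc{X}$ that satisfies $\Log_F(X \oplus Y) = \Log_F(X) + \Log_F(Y)$. Indeed, differentiating at $X=0$ shows that $\Log_F'(Y)$ is the reciprocal of $(\partial F/\partial X)(0,Y) \in 1 + Y \cdot \OO_K\dcroc{Y}$. Being a homomorphism to the torsion free group $(\Cp,+)$, the function $\Log_F$ vanishes on $\Tors(F)$.

\begin{lemm}
\label{diff}
If $\ell(X) \in K\dcroc{X}$ has a bounded derivative and $t \in \Tors(F)$, then $\Delta_t(X) = \ell(X \oplus t) - \ell(X)$ is a bounded power series over $K(t)$.
\end{lemm}

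\begin{proof}
After scaling $\ell$, we can assume that $\ell' \in \OO_K\dcroc{X}$. By the chain rule, the derivative of $\ell(X \oplus Y)$ with respect to $Y$ is then of the form $\sum_{k \geq 1} b_k(X) Y^{k-1}$ with $b_k \in \OO_K\dcroc{X}$. Integrating from $Y=0$ to $Y=t$ gives
\[ \Delta_t(X) = \sum_{k \geq 1} b_k(X) \cdot \frac{t^k}{k}, \]
and $t^k/k \to 0$.
\end{proof}

\begin{proof}[Proof of theorem B]
Replacing $\ell$ by $\ell - \ell'(0) \cdot \Log_F$, we can assume that $\ell'(0)=0$, and we have to show that $\ell=0$.

Fix $m \geq 1$. Since $F[p^m]$ is finite, $\ell$ vanishes at infinitely many torsion points $z$ of order $>p^m$. For each of them, the set $\{ t \in F[p^m],\ \ell(z \oplus t) = 0 \}$ has at least $p^m/e$ elements by proposition \ref{conj}. By the pigeonhole principle, infinitely many $z$ give the same set $T$.

If $t \in T$, then $\Delta_t$ vanishes at all these $z$. It is bounded by lemma \ref{diff}, hence zero, so that $\ell(X \oplus t) = \ell(X)$. Differentiating at $X=0$, we get
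\[ \ell'(t) \cdot \frac{\partial F}{\partial X}(0,t) = \ell'(0) = 0. \]
The second factor is in $1+\MM_{\Cp}$, so $\ell'(t)=0$.

The bounded series $\ell'$ thus has at least $p^m/e$ zeroes for every $m$, and so $\ell'=0$. Therefore $\ell$ is constant, and it is zero since it vanishes somewhere.
\end{proof}

\section{Common torsion points and rigidity}
\label{mainsec}

Theorem A now follows at once.

\begin{theo}
\label{main}
Let $F$ and $G$ be formal groups over $\OO_K$ such that $\Tors(F) \cap \Tors(G)$ is infinite. Then $F=G$.
\end{theo}

\begin{proof}
Theorem B applies to $\ell=\Log_G$, and gives $\Log_G = \Log_F$. Both $F(X,Y)$ and $G(X,Y)$ are then equal to $\ell^{\circ -1}(\ell(X)+\ell(Y))$.
\end{proof}

Rigidity in one variable is obtained in the same way.

\begin{theo}
\label{rigid}
Let $F$ and $G$ be formal groups over $\OO_K$. A power series $h(X) \in X \cdot \OO_K\dcroc{X}$ that maps infinitely many points of $\Tors(F)$ into $\Tors(G)$ belongs to $\Hom(F,G)$.
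\end{theo}

\begin{proof}
The derivative of $\Log_G \circ h$ is $(\Log_G' \circ h) \cdot h'$, which is bounded. By theorem B, we have $\Log_G \circ h = h'(0) \cdot \Log_F$. The series $h(F(X,Y))$ and $G(h(X),h(Y))$ therefore have the same image under $\Log_G$, so they are equal.
\end{proof}

For $G=F$, this is the first half of theorem B of \cite{Ber}. The case of two groups was raised in \S 4.3 of ibid., and for $h'(0) \neq 0$ it is contained in corollary 1.3 of \cite{Serb}. That corollary also allows $h(z)$ to be merely close to a torsion point, a situation which we do not consider.

\begin{rema}
Theorem B sharpens the characterization of $\Log_F$ given in proposition 4.2 of \cite{Ber}, where all the zeroes and their multiplicities are prescribed. The example of $X \cdot \Log_F(X)$ shows that it would not be enough to assume that $\ell$ grows no faster than $\Log_F$.
\end{rema}

\section{Generalization to several variables}
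\label{gensec}

Fix $d \geq 1$, let $X=(X_1,\hdots,X_d)$, and let $M = \Tors(F)^d$, with $\oplus$ and $[a]$ acting on each coordinate. As in \cite{Ber}, a subset of $\MM_{\Cp}^d$ is called Zariski dense if no nonzero element of $\OO_K\dcroc{X}$ vanishes on it. We call it thin otherwise. A finite union of thin sets is thin, since $\OO_K\dcroc{X}$ is a domain. The zero set of a nonzero bounded series over a finite extension of $K$ is thin, as one sees by taking the product of the conjugates of that series.

\subsection{Conjugates modulo a subgroup}
When $d \geq 2$, an infinite group of periods need not be Zariski dense, so we have to work modulo that group. The last paragraph of the proof below is Boxall's argument (see \cite{Box} and \S 2 of \cite{Serb}).

\begin{lemm}
\label{quot}
Let $S$ be a Galois stable subgroup of $M$, and let $A=M/S$, written additively. The group $A[p]$ is finite, and there exists $N \geq 1$ with the following property: if $z \in A$ and $Nz \neq 0$, then $\sigma z - z$ has order $p$ for some $\sigma \in \Gal(\Kalg/K)$.
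\end{lemm}

\begin{proof}
If $M[p]$ has order $p^r$, then every finite subgroup of $M$ is generated by $r$ elements. The same is then true in $A$, so that $A[p^2]$ has at most $p^{2r}$ elements. After replacing $K$ by a finite extension (and changing $e$ accordingly), we can assume that $\Gal(\Kalg/K)$ acts trivially on $A[p^2]$.

Let $a=(1+p)^{e!}$ and $N=(a-1)^d$. For each $n$, the map $[1+p]$ permutes the orbits of lemma \ref{orbits}, so $[a]$ preserves each of them. In other words, $[a](x)$ is a conjugate of $x$ for all $x \in \Tors(F)$. Given $y \in M$, we can therefore choose $\sigma_1,\hdots,\sigma_d \in \Gal(\Kalg/K)$ one after the other, in such a way that the first $i$ coordinates of $(\sigma_i - a) \cdots (\sigma_1 - a) y$ are zero for each $i$. Taking $i=d$, we see that if the image of $y$ in $A$ is fixed by $\Gal(\Kalg/K)$, then it is killed by $N$.

Suppose now that $z \in A$ and $Nz \neq 0$. We can then choose $\sigma$ such that $t = \sigma z - z$ is nonzero, and of the smallest possible order $p^k$. If $k \geq 2$, then $p^{k-2} t$ belongs to $A[p^2]$ and is fixed by $\sigma$, so that
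\[ p^{k-2} (\sigma^p z - z) = (1+\sigma+\cdots+\sigma^{p-1})(p^{k-2} t) = p^{k-1} t. \]
This says that $\sigma^p z - z$ has order $p^{k-1}$, contrary to the choice of $\sigma$. Hence $k=1$.
\end{proof}

\subsection{Rigidity}
We can now extend theorem B, and then theorem \ref{rigid}.

\begin{theo}
\label{logd}
If $\ell \in K\dcroc{X_1,\hdots,X_d}$ has bounded partial derivatives and vanishes on a Zariski dense subset $Z$ of $M$, then $\ell = \sum_{i=1}^d c_i \cdot \Log_F(X_i)$ with $c_i = (\partial \ell/\partial X_i)(0)$.
\end{theo}

\begin{proof}
As before, we can assume that all the $c_i$ are zero. For $t \in M$, let $\Delta_t(X) = \ell(X \oplus t) - \ell(X)$. This series is bounded: the proof of lemma \ref{diff} applies if $t$ has only one nonzero coordinate, and the general case follows from $\Delta_{s \oplus t}(X) = \Delta_s(X \oplus t) + \Delta_t(X)$. The set $S = \{ t \in M,\ \Delta_t = 0\}$ is a Galois stable subgroup of $M$. Let $N$ be given by lemma \ref{quot}, and let $T \subset M \setminus S$ be a finite set of representatives for the elements of order $p$ of $M/S$.

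If $z \in Z$ and $[N](z) \notin S$, then $\sigma(z) \equiv z \oplus t \bmod{S}$ for some $\sigma$ and some $t \in T$. We then have $\ell(z \oplus t) = \ell(\sigma(z)) = 0$, so that $z$ is a zero of the nonzero bounded series $\Delta_t$. These points $z$ therefore form a thin set, and $Z' = \{ z \in Z,\ [N](z) \in S \}$ is Zariski dense.

If $s \in S$, differentiating $\ell(X \oplus s) = \ell(X)$ at $X=0$ shows that $(\partial \ell/\partial X_i)(s)=0$ for all $i$. The bounded series $(\partial \ell/\partial X_i) \circ [N]$ thus vanishes on $Z'$, and is zero. As $[N]$ is invertible for composition over $K$, we get $\partial \ell/\partial X_i=0$ for all $i$. Hence $\ell$ is constant, and so $\ell=0$.
\end{proof}

\begin{coro}
\label{rigidd}
Let $F$ and $G$ be formal groups over $\OO_K$, and let $h \in \OO_K\dcroc{X_1,\hdots,X_d}$ have no constant term. If $h$ maps a Zariski dense subset of $\Tors(F)^d$ into $\Tors(G)$, then $h = h_1(X_1) \oplus_G \cdots \oplus_G h_d(X_d)$ with $h_1,\hdots,h_d \in \Hom(F,G)$.
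\end{coro}

\begin{proof}
By theorem \ref{logd}, we have $\Log_G \circ h = \sum_i c_i \cdot \Log_F(X_i)$. Let $h_i$ be the restriction of $h$ to the $i$-th coordinate axis. Then $\Log_G \circ h_i = c_i \cdot \Log_F$, so that $h_i \in \Hom(F,G)$ as in theorem \ref{rigid}. The two sides of the asserted formula have the same image under $\Log_G$, so they are equal.
\end{proof}

The case $G=F$ is the full statement of theorem B of \cite{Ber}, and the case $G=F=\Gm$ is due to Hida (corollary 4.2 of \cite{H14}).

\end{document}
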